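\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\1}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A converse to It\^o's formula, c\`adl\`ag martingale problems\\ and hedging under basis risk without regularity}
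\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Let $X$ be a semimartingale in $\R^d$ and $u$ a Borel function such that $u(t,X_t)$ is a semimartingale. We prove that, along $X$ and wherever its diffusion matrix is invertible, $u$ coincides with countably many $C^{1,2}$ functions. Suppose moreover that $X$ is a locally uniformly elliptic Markov jump diffusion with measurable coefficients. Then $X$ has the martingale representation property, although its martingale problem may have several solutions. It\^o's formula holds for every Borel $u$ which turns $X$ into a special semimartingale, up to a singular term of finite variation. As a consequence, the deterministic problem associated by Laachir and Russo with a BSDE driven by a c\`adl\`ag martingale is equivalent to that BSDE, and it holds almost everywhere with pointwise derivatives. This gives the F\"ollmer--Schweizer decomposition under basis risk of every square integrable Borel payoff.

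\medskip
\noindent MSC Classification 2020: 60H05; 60H30; 60G44; 60J76; 35K10; 91G20.

\section{Introduction}

Consider a claim $g(X_T)$ written on a vector $X$ of observable prices, of which only the last one, $S=X^d$, can be traded. The part of the claim which cannot be replicated is the basis risk. Quadratic hedging isolates it through the F\"ollmer--Schweizer (F-S) decomposition
$g(X_T)=Y_0+\int_0^T Z_t\,dS_t+O_T$, where $O$ is a martingale strongly orthogonal to the martingale part $M^S$ of $S$, see \cite{FS}. This is a linear case of the backward stochastic differential equation (BSDE)
\begin{equation}\label{BSDE}
Y_t=g(X_T)+\int_t^T f(s,X_{s-},Y_{s-},Z_s)\,ds-\int_t^T Z_s\,dM^S_s-(O_T-O_t).
\end{equation}
When $X$ solves a martingale problem with operator $\fa$, Laachir and Russo \cite{LR} associate with \eqref{BSDE} the deterministic problem
\begin{equation}\label{DP}
\fa(y)=-f(\cdot,\cdot,y,z),\qquad \widetilde\fa(y)=z\,\widetilde\fa(id),\qquad y(T,\cdot)=g.
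\end{equation}
Here $id(t,x)=x_d$, and $\widetilde\fa(y)=\fa(y\,id)-y\,\fa(id)-id\,\fa(y)$ plays the role of a derivative. They show that a solution of \eqref{DP} yields a solution of \eqref{BSDE}. They construct one for regular diffusion models and for payoffs which are Fourier--Laplace transforms in exponential additive models.

We study the reverse implication. Does the solution of the BSDE always come from a solution of \eqref{DP}, in which $\fa$ is the integro-differential operator itself and $\widetilde\fa$ is computed by differentiation? With measurable coefficients there are three obstacles. The function $y$ has no known derivatives. If it had some, they might not determine the drift of $y(t,X_t)$. Finally, the martingale problem can be ill-posed \cite{Nad}, so that $O$ might contain a noise which no derivative of $y$ detects.

For general Markov processes, Barrasso and Russo \cite{BR} solve \eqref{DP} with $\fa$ and $\widetilde\fa$ replaced by operators defined through martingales or through the transition kernel. They call the search for the relation between $z$ and $y$ the \emph{identification problem}. Results which identify $z$ with a derivative start from some regularity of the function. We refer to \cite{BaR} for $C^{0,1}$ functions, to \cite{FT,Low} for Lipschitz functions, and to \cite{Kr80,Kr26,AC} for It\^o formulae with weak derivatives. In the opposite direction, the functions which turn a Brownian motion into a semimartingale are described in \cite{CJPS,CM}. It is also known that viscosity solutions of local, uniformly elliptic or parabolic equations are twice differentiable almost everywhere \cite{Tru,Nad,CKS}.

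Martingale representation is equivalent to the extremality of the law among the solutions of the martingale problem, see \cite[Theorem III.4.29]{JS} and \cite{SY}. It is usually deduced from uniqueness. For continuous strong Markov martingales, the absence of an orthogonal term is studied by R\'eveillac, for smooth data in \cite{Rev1} and for Borel data, without ellipticity, in the preprint \cite{Rev2}. We do not use these two works. We allow jumps and assume only the simple Markov property of one law, a setting in which representation fails without ellipticity.

The paper has three contributions.
\begin{enumerate}
\item[1)] \emph{Automatic regularity} (Theorem \ref{TReg}). Let $(X,Y)$ be any semimartingale and $u$ any Borel function. At almost every time at which $Y_t=u(t,X_t)$ and the diffusion matrix of $X$ is invertible, $u$ has approximate derivatives $\partial_tu$, $\nabla u$, $\nabla^2u$ at $(t,X_t)$, and $\nabla u$ gives the continuous brackets of $Y$. No Markov property and no bound on the characteristics are required.
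\item[2)] \emph{It\^o's formula and martingale representation} (Theorems \ref{TDrift}, \ref{TRep} and \ref{TIto}). A locally uniformly elliptic Markov jump diffusion with measurable coefficients has the martingale representation property. Whenever $u(t,X_t)$ is a special semimartingale,
\begin{equation}\label{Ito}
\begin{split}
u(t,X_t)=u(0,X_0)&+\int_0^t\nabla u(s,X_s)\cdot dX^c_s+\int_0^t\!\!\int\big(u(s,X_{s-}+h)-u(s,X_{s-})\big)\,\widetilde\mu(ds,dh)\\
&+\int_0^t\fa(u)(s,X_s)\,ds+V^{\rm sing}_t.
\end{split}
\end{equation}
Here $\widetilde\mu$ is the compensated jump measure, and $V^{\rm sing}$ is a predictable process of finite variation, singular with respect to $dt$.
\item[3)] \emph{Equivalence of \eqref{BSDE} and \eqref{DP}} (Theorem \ref{TBSDE} and Corollary \ref{CFS}). For those processes and every square integrable Borel payoff, the solution of the BSDE comes from a solution of \eqref{DP} almost everywhere. Both the hedge $Z$ and the residual risk $O$ are explicit in terms of $y$.
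\end{enumerate}
All the results need a nondegenerate continuous martingale part. Pure jump models are not covered.

Section \ref{S2} proves automatic regularity. Section \ref{S3} identifies the drift and Section \ref{S4} the martingale part. Section \ref{S5} deals with the BSDE and the F-S decomposition. The occupation estimates used in Sections \ref{S3} and \ref{S4} are proved in Appendix \ref{App}.

\section{Borel functions of a semimartingale}\label{S2}

\subsection{General considerations}

We fix $T>0$ and a filtered probability space $(\Omega,\cF,(\cF_t)_{t\le T},\P)$ satisfying the usual conditions. We write $\E_\tau$, $\P_\tau$ for conditioning on $\cF_\tau$, $\|V\|_t$ for the total variation of $V$ on $[0,t]$, and $|A|$ for Lebesgue measure. For processes, ``a.e.'' refers to $dt\otimes d\P$. The continuous martingale part of a semimartingale $X$ is $X^c$. The derivative in $t$ of a finite variation process means the density of its absolutely continuous part, and we set $a_t=d\langle X^c\rangle_t/dt$. For $\zeta=(t,x)$, let
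\[
Q_r(\zeta)=[t,t+r^2)\times B_r(x),\qquad \widehat Q_r(\zeta)=(t-r^2,t+r^2)\times B_r(x).
\]
Density points are understood with respect to the cylinders $\widehat Q_r$.

\begin{definition}\label{DJet}
A Borel function $u$ has a {\bf jet} at $\zeta=(t,x)$ if there is a polynomial
\begin{equation}\label{Pol}
P(s,y)=u(\zeta)+\alpha(s-t)+p\cdot(y-x)+\tfrac12(y-x)^\top H(y-x),\qquad H=H^\top,
\end{equation}
such that $|\{|u-P|>\delta r^2\}\cap\widehat Q_r(\zeta)|=o(r^{d+2})$ for every $\delta>0$. The coefficients $\alpha,p,H$ are unique, and we denote them by $\partial_tu(\zeta)$, $\nabla u(\zeta)$, $\nabla^2u(\zeta)$. We set them equal to zero where there is no jet.
\end{definition}

If $u=\varphi\in C^{1,2}$ on a measurable set, then $u$ has the same jet as $\varphi$ at all the points of that set which are density points, hence at almost all of them.

We will use three classical facts.
\begin{enumerate}
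\item[(F1)] (Alexandrov.) At almost every point, a convex function has a second order Taylor expansion, and its gradient is differentiable relative to its domain.
\item[(F2)] (Krylov \cite[Appendix 2]{Kr87}.) Let $\psi(t,x)$ be convex in $x$ and monotone in $t$. For almost every $\zeta$ there is a polynomial $P_\zeta$ of the form \eqref{Pol} with $\sup_{\widehat Q_r(\zeta)}|\psi-P_\zeta|=o(r^2)$.
\item[(F3)] (Parabolic Whitney theorem \cite[Appendix B]{DGPT}.) Let $(P_\zeta)$ be such polynomials, indexed by a compact set $K$. Suppose that $\sup_{\widehat Q_r(\zeta)}|P_\zeta-P_{\zeta'}|=o(r^2)$, uniformly in $\zeta\in K$ and $\zeta'\in K\cap\widehat Q_r(\zeta)$. Then they are the Taylor polynomials of a $C^{1,2}$ function.
\end{enumerate}
We call a function {\bf convex-monotone} if it is Lipschitz, convex in $x$ and nondecreasing in $t$. By (F2), Egorov's theorem and (F3), we have the following.

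\begin{lemma}\label{LLusin}
Let $\psi_1,\psi_2$ be convex-monotone and $|A|>0$. On some compact subset of $A$ of positive measure, $\psi_1-\psi_2$ coincides with a compactly supported $C^{1,2}$ function.
\end{lemma}

\subsection{A convex function with an edge along the graph}

The idea is to build a convex function of $(x,y)$ which fails to be differentiable in $y$ on the graph of $u$. The construction is a stochastic Perron method in the sense of \cite{BS}. It is inspired by Krylov's proof of his estimate \cite{Kr80}, by the use of contact sets on submanifolds in \cite{Bre}, and by the structure of the singular sets of convex functions \cite{Alb}. The second order rectifiability of varifolds \cite{Men} is a geometric relative of the conclusion.

\begin{proposition}\label{PKey}
Let $\Xi=(X,Y)=\Xi_0+M+V$ take values in $\R^d\times\R$, where $M$ is a martingale and $\E[\sup_t|\Xi_t|+\|V\|_T]<\infty$. Set $\kappa=\E[|\Xi_T|+\|V\|_T]$. Let $u$ be continuous on a compact set $K\subset[0,T]\times\R^d$, with graph $\Gamma$, and let $N\ge1$. There is a Borel set $K'\subset K$ such that
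\begin{equation}\label{EKey}
\E\int_0^T\1_{\{(t,\Xi_t)\in\Gamma,\ a_t\ge I/N\}}\,dt\le\frac\kappa N+C_dN^{2d}|K'|.
\end{equation}
Moreover $K'$ is a countable union of Borel sets, on each of which $u$ is a difference of two convex-monotone functions.
\end{proposition}

\begin{proof}
\emph{Step 1: the envelope.} Let $\theta_t$ be $N$ times the indicator in \eqref{EKey}. Let $\cC$ be the class of functions $v$ on $[0,T]\times\R^{d+1}$ such that
\begin{enumerate}
\item[(a)] $v(t,\cdot)$ is convex and $1$-Lipschitz, $v(T,z)=|z|$, and $0\le v(t',z)-v(t,z)\le N(t'-t)$ for $t\le t'$;
\item[(b)] $U^v_t:=v(t,\Xi_t)-\int_0^t\theta_s\,ds+\|V\|_t$ is a submartingale.
\end{enumerate}
By Jensen's inequality, $|z|-N(T-t)$ belongs to $\cC$. The class is stable under finite maxima and increasing limits, and it is equi-Lipschitz. Hence it has a largest element $v$. On the open unit ball $\B$ of $\R^{d+1}$, set
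\[
w(t,p)=\sup_z\big(p\cdot z-v(t,z)\big).
\]
This function is convex in $p$, nonincreasing and $N$-Lipschitz in $t$, and $w(T,\cdot)=0$. Let $D$ be the set of $(t,p)\in(0,T)\times\B$ at which $\partial_tw$ exists and is negative and (F1) holds for $w(t,\cdot)$. We have $v(0,\cdot)\ge-w(0,0)$, and $w(0,0)$ is at most the mean of $w(0,\cdot)$ on $\B$. So (b) gives
\begin{equation}\label{EK1}
\E\int_0^T\theta_t\,dt\le\kappa+w(0,0)\le\kappa+N|D|/|\B|.
\end{equation}

\emph{Step 2: consequences of maximality.} Set $\gamma=1/(4N^2)$. Let $(t_0,p_0)\in D$, $z_0=\nabla w(t_0,p_0)$ and $H=\nabla^2w(t_0,p_0)$. We claim that
\begin{equation}\label{EK2}
(t_0,z_0)\in\Gamma\quad\text{and}\quad e^\top He\ge\gamma\ \text{ for every unit vector } e\in\R^d\times\{0\}.
\end{equation}
Suppose not. Let
\[
\psi(p)=w(t_0,p_0)+z_0\cdot(p-p_0)+\tfrac12(p-p_0)^\top(H+\gamma I)(p-p_0).
\]
Choose a ball $B_r(p_0)\subset\B$ on which $\psi(p)\ge w(t_0,p)+\gamma|p-p_0|^2/4$. Let $\chi\ge0$ be smooth and convex on this ball, vanish near $p_0$, and tend to $+\infty$ at the boundary. For $\delta>0$, put
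\[
\varphi(t,z)=\max_{p\in B_r(p_0)}\big(p\cdot z-\psi(p)-\chi(p)\big)+\delta-N(t_0-t)^+.
\]
In $z$, this function is smooth, convex and $1$-Lipschitz. Since $v(t_0,z_0)=p_0\cdot z_0-w(t_0,p_0)$, we have $\varphi(t_0,z_0)>v(t_0,z_0)$.

Let $t\ge t_0$ and $\varphi(t,z)>v(t,z)$, and let $p$ be the maximizer above. Then
\[
w(t_0,p)\ge w(t,p)>\psi(p)-\delta\ge w(t_0,p)+\gamma|p-p_0|^2/4-\delta.
\]
The function $w$ is continuous and $w(t,p_0)<w(t_0,p_0)$ for all $t>t_0$. So $(t,p)$ is uniformly close to $(t_0,p_0)$ when $\delta$ is small. For such $\delta$ we have $t<T$, the point $z=\nabla\psi(p)$ is close to $z_0$, and $\nabla^2\varphi(t,z)=(H+\gamma I)^{-1}$.

If $(t_0,z_0)\notin\Gamma$, we can thus arrange that $(t,z)\notin\Gamma$ at all these points. If $e^\top He<\gamma$ for some $e$ as in \eqref{EK2}, then $(H+\gamma I)^{-1}\ge2N^2ee^\top$ by the Cauchy--Schwarz inequality. Finally, $\partial_t\varphi=N$ for $t<t_0$. Writing $\hat a_t=d\langle\Xi^c\rangle_t/dt$, we obtain in all cases
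\begin{equation}\label{EK3}
k_t:=\partial_t\varphi(t,\Xi_{t-})+\tfrac12\tr\big(\hat a_t\nabla^2\varphi(t,\Xi_{t-})\big)-\theta_t\ge0\quad\text{a.e. on }\{U^\varphi_{t-}>U^v_{t-}\}.
\end{equation}
By It\^o's formula, convexity and $|\nabla\varphi|\le1$, the process $U^\varphi-\int_0^\cdot k_t\,dt$ is a local martingale plus an increasing process. By the Meyer--Tanaka formula \cite[Section IV.7]{Pro},
\[
U^\varphi\vee U^v-\int_0^\cdot\1_{\{U^\varphi_->U^v_-\}}\,dU^\varphi-\int_0^\cdot\1_{\{U^\varphi_-\le U^v_-\}}\,dU^v
\]
is increasing. By \eqref{EK3}, $U^{\varphi\vee v}=U^\varphi\vee U^v$ is therefore a local martingale plus an increasing process. Its supremum is integrable, so it is a submartingale. Since $\varphi(T,\cdot)\le v(T,\cdot)$, the function $\varphi\vee v$ also satisfies (a). This contradicts the maximality of $v$ and proves \eqref{EK2}.

\emph{Step 3: the edge.} Write $p=(q,\rho)$ and $z=(x,y)$ in $\R^d\times\R$. Let $J$ be the relatively closed set of those $(t,x,\rho)\in K\times(-1,1)$ for which $u(t,x)$ minimizes $y\mapsto v(t,x,y)-\rho y$. If $(t,q,\rho)\in D$, then $\nabla w(t,q,\rho)$ minimizes $z\mapsto v(t,z)-p\cdot z$. By \eqref{EK2} it follows that $(t,\nabla_qw(t,q,\rho),\rho)\in J$.

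Fix $(t,\rho)$. On the corresponding section of $D$, the convex function $w(t,\cdot,\rho)$ has Hessian at least $\gamma I$. Its gradient is thus injective there, with Jacobian at least $\gamma^d$. The area formula and Fubini's theorem give $\gamma^d|D|\le|J|$.

Each section $J_{t,x}$ is an interval. Let $K'$ be the set of $(t,x)\in K$ for which it has positive length. Then $|J|\le2|K'|$, and \eqref{EKey} follows from \eqref{EK1}. If $(t,x)\in K'$, the interval $J_{t,x}$ contains two rationals $\rho_1<\rho_2$, and
\[
u(t,x)=\psi_1(t,x)-\psi_2(t,x),\qquad\text{where}\quad\psi_i(t,x)=\frac{\min_y\big(v(t,x,y)-\rho_iy\big)}{\rho_2-\rho_1}.
\]
The functions $\psi_i$ are finite, because $v\ge|z|-NT$, and they are convex-monotone by (a).
\end{proof}

\subsection{Automatic regularity}

\begin{theorem}\label{TReg}
Let $(X,Y)$ be a semimartingale in $\R^d\times\R$, let $u$ be Borel on $[0,T]\times\R^d$, and set
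\[
\Lambda=\{(t,\omega):Y_t=u(t,X_t),\ \det a_t>0\},\qquad m(A)=\E\int_0^T\1_\Lambda\1_A(t,X_t)\,dt.
\]
The measure $m$ is absolutely continuous. It is carried by countably many compact sets $K_j$, on each of which $u$ coincides with a compactly supported function $\varphi_j\in C^{1,2}$. Almost everywhere on $\Lambda$, the function $u$ has a jet at $(t,X_t)$ and
\begin{equation}\label{EBr}
\frac{d\langle X^c,Y^c\rangle_t}{dt}=a_t\nabla u(t,X_t),\qquad\frac{d\langle Y^c\rangle_t}{dt}=\nabla u(t,X_t)^\top a_t\nabla u(t,X_t).
\end{equation}
\end{theorem}

\begin{proof}
The statement is invariant under an equivalent change of probability. By \cite[Chapter VII, Nos.~58 and 63]{DM}, we may therefore assume the integrability required in Proposition \ref{PKey}.

Let $m(A)>0$. By Lusin's theorem, $A$ contains a compact set $K$ with $m(K)>0$ on which $u$ is continuous. The left-hand side of \eqref{EKey} tends to $m(K)$ as $N\to\infty$, so $|K'|>0$ for large $N$. By Lemma \ref{LLusin}, $A$ contains a compact set of positive Lebesgue measure on which $u$ coincides with a compactly supported $C^{1,2}$ function. In particular $m$ is absolutely continuous.

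Let $A_0$ be the set where the density of $m$ is positive. Among the countable unions of compact sets of the kind just described, choose one, $\bigcup_jK_j$, of maximal $m$-measure. If $m(A_0\setminus\bigcup_jK_j)$ were positive, the previous paragraph would contradict maximality. So the $K_j$ carry $m$, and $u$ has the jet of $\varphi_j$ at $m$-almost every point of $K_j$.

The process $R=Y-\varphi_j(\cdot,X)$ is a semimartingale, so $\1_{\{R=0\}}d\langle R^c\rangle=0$ by the occupation times formula. Since $R^c=Y^c-\int\nabla\varphi_j\cdot dX^c$, the vector $(-\nabla\varphi_j(t,X_t),1)$ lies in the kernel of $\hat a_t$, a.e.\ on $\Lambda\cap\{(t,X_t)\in K_j\}$. This is \eqref{EBr}.
\end{proof}

\begin{remark}\label{RSticky}
Invertibility cannot be dropped: if $X_t\equiv X_0$, then $u(X_t)$ is a semimartingale for every Borel $u$. Also, at this level of generality the jet does not determine the drift. Take $u=0$, a Brownian motion $X$, and an independent sticky reflected Brownian motion $Y$. Then $Y$ has a positive drift on $\Lambda$. The next section excludes this behaviour when $X$ is locally uniformly elliptic and $Y_t=u(t,X_t)$ at all times.
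\end{remark}

\section{The operator of an elliptic martingale problem}\label{S3}

\subsection{General considerations}

From now on the following assumption is in force.

\begin{assumption}\label{AEll}
The processes $X$ and $X_-$ take values in a connected open set $\cO\subset\R^d$. The process $X$ is a semimartingale with characteristics $(b_t\,dt,\ a_t\,dt,\ \nu_t(dh)\,dt)$ for the truncation $h\1_{\{|h|\le1\}}$. For every compact $C\subset\cO$ there are $\lambda\in(0,1]$ and a finite nondecreasing function $\eta$ with $\eta(0+)=0$ such that, a.e.\ on $\{X_{t-}\in C\}$,
\[
\lambda I\le a_t\le\lambda^{-1}I,\qquad|b_t|\le\lambda^{-1},\qquad\int(|h|\wedge r)^2\,\nu_t(dh)\le\eta(r)\quad(0<r\le1).
\]
\end{assumption}

Splitting the integral at $|h|=\sqrt r$ gives
\begin{equation}\label{Eeps}
r|b_t|+\int_{|h|\le r}|h|^2\nu_t(dh)+r^{1/2}\int_{|h|>r}(|h|\wedge1)^{3/2}\nu_t(dh)\le\varepsilon(r):=\frac r\lambda+\eta(\sqrt r)+r^{1/4}\eta(1),
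\end{equation}
and $\varepsilon(0+)=0$. With the derivatives of Definition \ref{DJet}, we define
\begin{equation}\label{Ea}
\fa(u)(t,x)=\partial_tu+b_t\cdot\nabla u+\tfrac12\tr(a_t\nabla^2u)+\int\big(u(t,x+h)-u(t,x)-\nabla u\cdot h\1_{\{|h|\le1\}}\big)\,\nu_t(dh),
\end{equation}
whenever the integral converges absolutely.

For a random time $\tau$, let $\sigma(\tau,r)$ be the first time after $\tau$ at which $(t,X_t)$ leaves $Q_r(\tau,X_\tau)$. The estimates below are of Krylov--Safonov type. They are proved in Appendix \ref{App}.

\begin{lemma}\label{LOcc}
Let $C\subset\cO$ be compact, $L\ge1$ and $\delta\in(0,1)$. There are $c,r_0>0$ such that the following holds for all $r\le r_0$ and all stopping times $\tau$, on $\{X_\tau\in C,\ \tau+Lr^2\le T\}$. Set $\xi_s=(X_{\tau+r^2s}-X_\tau)/r$.
\begin{enumerate}
\item[i)] $\P_\tau(\sup_{s'\le s}|\xi_{s'}|\ge\ell)\le C_0s/\ell^2+\delta$ for $s\le L$ and $1\le\ell\le L$, where $C_0$ depends only on $C$.
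\item[ii)] $\P_\tau(\sup_{s\le L}|\xi_s-\gamma_s|\le\delta)\ge c$ for every $\cF_\tau$-measurable $L$-Lipschitz path $\gamma$ with $\gamma_0=0$.
\end{enumerate}
Let $A\subset\R\times\R^d$ be Borel, and let $\pi$ be the proportion of $Q_r(\tau,X_\tau)$ occupied by $A$.
\begin{enumerate}
\item[iii)] On $\{\pi\le c\}$, we have $\E_\tau\int_\tau^{\sigma(\tau,r)}\1_A(t,X_t)\,dt\le\delta r^2$.
\item[iv)] On $\{\pi\ge\delta\}$, we have $\E_\tau\int_\tau^{\sigma(\tau,r)}\1_A(t,X_t)\,dt\ge cr^2$. In particular $\E_\tau[\sigma(\tau,r)-\tau]\ge cr^2$.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{CEq}
For $t>0$, the law of $X_t$ charges every open subset of $\cO$. The measure $A\mapsto\E\int_0^T\1_A(t,X_t)\,dt$ is equivalent to Lebesgue measure on $(0,T)\times\cO$.
\end{corollary}

\begin{proof}
Apply ii) finitely many times, at a small scale, along a Lipschitz path in $\cO$ joining the support of $X_0$ to the given open set. This proves the first statement. Absolute continuity is Theorem \ref{TReg} with $Y=u=0$. If $|A|>0$, take a density point $(t,x)$ of $A$ and apply iv) with $\tau=t$, on the event that $X_t$ is close to $x$.
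\end{proof}

\subsection{Identification of the drift}

\begin{theorem}\label{TDrift}
Let $u$ be a Borel function such that $Y_t=u(t,X_t)$ is a special semimartingale, with predictable finite variation part $V$. Then $u$ has a jet almost everywhere in $(0,T)\times\cO$. Almost everywhere, the integral in $\fa(u)(t,X_t)$ converges absolutely and $dV_t/dt=\fa(u)(t,X_t)$.
\end{theorem}

The existence of the jets follows from Theorem \ref{TReg} and Corollary \ref{CEq}. Fix $K=K_j$ and $\varphi=\varphi_j$, and put $R=Y-\varphi(\cdot,X)$. Let $K'\subset K\cap((0,T)\times\cO)$ be a compact set on which the proportion of $K^c$ in $\widehat Q_r(\zeta)$ tends to zero uniformly. Define the predictable set
\[
H=\{(t,\omega):(t,X_{t-})\in K',\ R_{t-}=0\}.
\]
By Egorov's theorem, countably many such sets cover $[0,T]\times\Omega$ up to a null set. So it is enough to work on $H$. Set $G_t=\sup\{s\in(0,t]:R_{s-}=0\}$, with $\sup\emptyset=0$. A time $g$ is called a {\bf continuous departure} if $g\in H$, $\Delta X_g=0$, and $G_t=g$ for some $t>g$.

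\begin{lemma}\label{LDep}
Almost surely there is no continuous departure.
\end{lemma}

\begin{proof}
All radii below are small, and $g$ denotes a continuous departure. We say that $g$ \emph{survives} the scale $r$ if $G_{\sigma(g,r)}=g$. Put
\[
n(r)=r^2\,\E\,\#\{g\text{ surviving }r\},\qquad J_r=\bigcup_g\{t\in(g,\sigma(g,r)]:G_t=g\},\qquad\ell(r)=\E|J_r|\le T.
\]
The set $J_r$ is predictable. Indeed, it is the union over rationals $q$ of the sets $\{q<t\le\sigma(G_q,r),\ G_t\le q\}$, each restricted to the $\cF_q$-measurable event that $G_q<q$ is a continuous departure. For almost every $t\in J_r$ we have $R_t\ne0$, hence $(t,X_t)\notin K$.

First, $n$ is bounded. Let $\sigma_0=0$ and $\sigma_{i+1}=\sigma(\sigma_i,r/2)\wedge T$. If $g$ survives $r$, there is $i$ with $\sigma_i\le g<\sigma_{i+1}\le\sigma(g,r)$. Different departures give different $i$, and $(\sigma_i,X_{\sigma_i})$ is close to $K'$. By Lemma \ref{LOcc} iv), the expected number of such indices is at most $CT/r^2$.

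Next we compare consecutive scales. The finitely many times $\tau=\sigma(g,r)$, for $g$ surviving $r$, form a progressive set. Listed in increasing order, they are stopping times. If $|\Delta X_\tau|\le r$, then $Q_r(\tau,X_\tau)\subset Q_{4r}(g,X_g)$. The proportion of $K^c$ in $Q_r(\tau,X_\tau)$ is then uniformly small. For $g$ to survive $4r$, the process must spend almost all of $[\tau,\sigma(\tau,r)]$ in $K^c$.

By Lemma \ref{LOcc} i), there is $s>0$ with $\P_\tau(\sigma(\tau,r)-\tau\le sr^2)\le1/64$. By iii), the conditional probability of spending a time $sr^2$ in $K^c$ before $\sigma(\tau,r)$ is at most $1/64$ for small $r$. Treating the case $|\Delta X_\tau|>r$ by the compensation formula, we get
\begin{equation}\label{ERec}
n(4r)\le\tfrac12n(r)+16\,\E\int_{J_r}r^2\,\nu_t(|h|>r)\,dt.
\end{equation}
Let $r_j=4^{-j}r$. We have $J_{r_j}\subset J_r$ and $\sum_{j\ge1}r_j^2\1_{\{|h|>r_j\}}\le2(|h|\wedge r)^2$. Summing \eqref{ERec} over $r_1,\dots,r_k$ gives
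\[
\tfrac12\sum_{j=0}^{k-1}n(r_j)\le\tfrac12n(r_k)+32\,\eta(r)\ell(r).
\]
Since $n$ is bounded, the series converges. So $n(r_k)\to0$ and $\sum_{j\ge0}n(r_j)\le64\,\eta(r)\ell(r)$.

On the other hand, a departure contributes at most $r_j^2$ to $|J_{r_j}\setminus J_{r_{j+1}}|$, and it contributes nothing unless it survives $r_{j+1}$. As $\bigcap_jJ_{r_j}=\emptyset$, we obtain
\[
\ell(r)\le16\sum_{j\ge1}n(r_j)\le1024\,\eta(r)\ell(r).
\]
Hence $\ell(r)=0$ for small $r$. Any continuous departure would contribute a positive length to $J_r$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TDrift}]
We use a c\`adl\`ag form of the balayage formula of \cite{AY}. For a stopping time $\tau$, let $\tau'=\inf\{s>\tau:R_{s-}=0\}$. The set $\{G_t>\tau\}$ equals $\{t>\tau'\}\cup\{t>\tau,\ R_{t-}=0\}$, so it is predictable. When $\tau'$ is finite, either the infimum is attained and $R_{\tau'-}=0$, or it is not and $R_{\tau'}=0$. In both cases
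\begin{equation}\label{EBal}
\int_0^t\1_{\{G_s>\tau\}}\,dR_s=\1_{\{G_t>\tau\}}R_t.
\end{equation}
By a monotone class argument, $\int_0^t\1_H(G_s)\,dR_s=\1_H(G_t)R_t$.

Let $(T_n)$ be stopping times with disjoint graphs which exhaust the jump times of $X$ in $H$. At the other times of $H$ we have $R_t=0$. By Lemma \ref{LDep},
\[
\1_H(G_s)=\1_H(s)+\sum_n\1_{\{G_s=T_n<s\}},\qquad\1_H(G_t)R_t=\sum_n\1_{\{G_t=T_n\}}R_t.
\]
By \eqref{EBal}, $\int_0^t\1_{\{G_s=T_n<s\}}dR_s=\1_{\{G_t=T_n\}}R_t-R_{T_n}\1_{\{T_n\le t\}}$. Summing over $n$ gives
\[
\int_0^t\1_H\,dR=\sum_nR_{T_n}\1_{\{T_n\le t\}}=\sum_{s\le t}\1_H(s)\,(u-\varphi)(s,X_{s-}+\Delta X_s).
\]
The sum converges absolutely, since $\sum_{s\le T}\1_{\{R_{s-}=0\}}|R_s|<\infty$ by the Meyer--Tanaka formula for $R$ and $-R$. The left-hand side is a special semimartingale, so the sum has locally integrable variation. Taking predictable parts, we find
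\[
\1_H\,dV_t=\1_H\Big(\fa(\varphi)(t,X_{t-})+\int(u-\varphi)(t,X_{t-}+h)\,\nu_t(dh)\Big)dt,
\]
with an absolutely convergent integral. Since $u$ and $\varphi$ have the same jet on $K'$, the bracket equals $\fa(u)(t,X_{t-})$.
\end{proof}

\section{Martingale representation without uniqueness}\label{S4}

\subsection{Statements}

\begin{assumption}\label{AMark}
The filtration is the usual augmentation of the one generated by $X$. The characteristics are Borel functions $b(t,X_{t-})$, $a(t,X_{t-})$, $\nu(t,X_{t-},dh)$ of the current state. For $s\le t$ and bounded Borel $g$, we have $\E_s[g(X_t)]=\E[g(X_t)\mid X_s]$.
\end{assumption}

Markov solutions with measurable coefficients are constructed in \cite{Kr73,AP}. Uniqueness in law can fail, already for uniformly elliptic diffusions without drift in dimension three \cite{Nad}.

\begin{theorem}\label{TRep}
Under Assumptions \ref{AEll} and \ref{AMark}, every local martingale is of the form $M_0+\int\phi\cdot dX^c+\iint\psi\,d\widetilde\mu$, with predictable $\phi$ and $\psi$.
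\end{theorem}

\begin{theorem}\label{TIto}
Under Assumptions \ref{AEll} and \ref{AMark}, formula \eqref{Ito} holds for every Borel function $u$ such that $u(t,X_t)$ is a special semimartingale.
\end{theorem}

\begin{remark}
The absolute value of a Brownian motion shows that $V^{\rm sing}$ cannot be omitted. Theorem \ref{TRep} fails without ellipticity: let $X$ stay at $0$ until an exponential time and then move as an independent Brownian motion. It also fails without the Markov property: let the volatility of $X$ switch from $1$ to $2$ at an independent exponential time. In both examples $X$ is continuous, and its filtration carries a discontinuous martingale.
\end{remark}

In view of \eqref{EBr}, the point is to exclude a continuous martingale whose bracket is singular with respect to $dt$. The next result does this, and it does not use Assumption \ref{AMark}. An analogous question for energy measures of symmetric diffusions is treated in \cite{KM}.

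\begin{proposition}\label{PAC}
Let $Y$ be a bounded c\`adl\`ag process such that $Y+\int_0^\cdot k_s\,ds$ is a martingale for some bounded progressive $k$. Suppose that $Y_t=u(t,X_t)$ a.e., with $u$ Borel. Then $u$ has a continuous version on $(0,T)\times\cO$, and $Y^c=\int_0^\cdot\nabla u(t,X_t)\cdot dX^c_t$.
\end{proposition}

\subsection{Proof of Proposition \ref{PAC}}

We may assume $|Y|,|u|\le1/2$ and $|k|\le1$. The point $\zeta$ ranges over a compact set $\cK\subset(0,T)\times\cO$, on which the constants depend, and $r$ is small. Let $\omega(\zeta,R)\le1$ be the essential oscillation of $u$ on $Q_R(\zeta)\cap((0,T)\times\cO)$, and set
\[
W(\zeta,r)=\sup_{r\le R\le1}(r/R)^{3/2}\big(\omega(\zeta,R)+R\big).
\]
Then $W(\zeta,r)\ge r$ and
\begin{equation}\label{EGrowth}
\omega(\zeta,R)\le\big((R\wedge1)/r\big)^{3/2}\,W(\zeta,r)\qquad\text{for all }R\ge r.
\end{equation}
By right continuity and Corollary \ref{CEq}, $Y_t$ lies between the essential bounds of $u$ on $Q_R(\zeta)$ whenever $t<T$ and $(t,X_t)\in Q_R(\zeta)$.

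Let $\tau<\sigma$ be stopping times such that $(t,X_t)\in Q_{Lr}(\zeta)$ on $[\tau,\sigma)$, where $L\ge1$. If $|\Delta X_\sigma|>r/4$, then $(\tau,X_\tau)$ and $(\sigma,X_\sigma)$ both belong to $Q_R(\zeta)$ with $R=8L|\Delta X_\sigma|$. So \eqref{EGrowth}, \eqref{Eeps} and the compensation formula give
\begin{equation}\label{EOver}
\E_\tau\Big[\Big(1+\frac{|Y_\sigma-Y_\tau|}{W(\zeta,r)}\Big)\1_{\{|\Delta X_\sigma|>r/4\}}\Big]\le C_L\,\varepsilon(r/4)\,\frac{\E_\tau[\sigma-\tau]}{r^2}.
\end{equation}

The first lemma follows the oscillation argument of \cite{KS,BL}.

\begin{lemma}\label{LHol}
There are $\alpha,C,r_0>0$ such that $W(\zeta,\rho)\le C(\rho/r)^\alpha W(\zeta,r)$ for $\rho\le r\le r_0$.
\end{lemma}

\begin{proof}
Let $\zeta=(t,x)$, and let $i\le j$ be the essential bounds of $u$ on $Q_r(\zeta)$. Changing $u$ into $-u$ if necessary, we may assume that $\{u\ge(i+j)/2\}$ fills at least half of $[t+r^2/64,t+r^2/4)\times B_{r/4}(x)$. This cylinder is contained in $Q_{r/2}(s,y)$ for every $(s,y)\in Q_{r/8}(\zeta)$.

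Work on $\{(s,X_s)\in Q_{r/8}(\zeta)\}$. By Lemma \ref{LOcc} iv), with conditional probability at least some $2c>0$, the process $Y$ enters $[(i+j)/2,\infty)$ before $\sigma(s,r/2)$. Stop at the first of these two times. At that time $Y\ge i$, unless $X$ has just made a jump larger than $r/4$. Optional stopping and \eqref{EOver} give
\[
Y_s\ge i+c(j-i)-r^2-C\varepsilon(r/4)W(\zeta,r).
\]
Hence $\omega(\zeta,r/8)+r/8\le(1-c/2)W(\zeta,r)$ for small $r$. In the supremum defining $W(\zeta,r/16)$, this bounds the terms with $R\le r/8$. The other terms are at most $2^{-3/2}W(\zeta,r)$. So $W(\zeta,r/16)\le\vartheta W(\zeta,r)$ with $\vartheta<1$, and we iterate.
\end{proof}

Thus $u$ has a continuous version, which we now use, and $Y_t=u(t,X_t)$ for all $t\in(0,T)$. The second lemma shows that a fixed part of the oscillation of $u$ is visible in its pointwise gradient. Contact sets are counted as in \cite{CS}.

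\begin{lemma}\label{LGrad}
There are $c,r_0>0$ and $L\ge1$ such that, if $r\le r_0$ and $\omega(\zeta,r)\ge W(\zeta,r)/6$, then
\[
\big|\{|\nabla u|\ge c\,W(\zeta,r)/r\}\cap Q_{Lr}(\zeta)\big|\ge c\,r^{d+2}.
\]
\end{lemma}

\begin{proof}
Suppose not, and write $Q_R=Q_R(0,0)$. There are $\zeta_n=(t_n,x_n)\in\cK$ and $r_n\le n^{-2}$ such that the functions
\[
U_n(s,y)=\frac{u(t_n+r_n^2s,\,x_n+r_ny)-u(\zeta_n)}{W(\zeta_n,r_n)}
\]
have oscillation at least $1/6$ on $Q_1$, while
\begin{equation}\label{EContr}
|\{|\nabla U_n|\ge1/n\}\cap Q_n|\le1/n.
\end{equation}
By \eqref{EGrowth}, $|U_n|\le R^{3/2}$ on $Q_R$ for $R\ge1$, and $W(\zeta',r)\le C_LW(\zeta,r)$ for $\zeta'\in Q_{Lr}(\zeta)$. By Lemma \ref{LHol}, a subsequence of $(U_n)$ converges locally uniformly on $[0,\infty)\times\R^d$. The limit $U$ is not constant and has the same growth.

Let $\xi_s=(X_{t_n+r_n^2s}-x_n)/r_n$. The process $U_n(s,\xi_s)$ has drift at most $r_n$ in absolute value. \emph{Starting $\xi$ at $(s,y)$} will mean conditioning on $\{|\xi_s-y|<\rho'\}$, which has positive probability by Corollary \ref{CEq}, and letting $\rho'\to0$ in the resulting inequalities.

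\emph{Step 1: $U(s_0,\cdot)$ is not constant for some $s_0>0$.} Otherwise $U(s,y)=U(s)$. Start $\xi$ at $(s,0)$, and stop it at a time $s'>s$ or when it leaves $B_L$. Use optional stopping, Lemma \ref{LOcc} i) and \eqref{EOver}, and let $n\to\infty$. For large $L$ this gives $|U(s)-U(s')|\le CL^{3/2}L^{-2}$, with $C$ independent of $L$. So $U$ is constant, a contradiction.

\emph{Step 2: contact points.} Choose $y_0,y_1$ with $U(s_0,y_1)<U(s_0,y_0)$, and put
\[
\Phi(s,y)=U(s,y)+p|y-y_0|^2+q(s-s_0)^2\qquad\text{on }[0,2s_0]\times\R^d.
\]
Take $p>0$ so small that $\Phi(s_0,y_1)<\beta'<\beta<\Phi(s_0,y_0)$ for some $\beta',\beta$. The function $U$ grows subquadratically. So for large $q$ and some $L>\sqrt{2s_0}$, the set $\Sigma=\{\Phi\le\beta\}$ is a compact subset of $(0,2s_0)\times(B_{L-2}\setminus\{y_0\})$. Fix $\delta>0$ with
\[
2\delta<\min\big(\beta-\beta',\ \beta'-\Phi(s_0,y_1)\big),\qquad\delta\le p|y-y_0|\ \text{ for all }(s,y)\in\Sigma.
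\]
Let $\cL$ be the set of affine functions $l(y)$ with $|l-\beta'|\le\delta$ on $\overline B_L$. It is a compact subset of $\R^{d+1}$ of positive measure, and $|\nabla l|\le\delta$ for $l\in\cL$.

Define $\Phi_n$ as $\Phi$, with $U_n$ in place of $U$. Take $n$ so large that $|\Phi_n-\Phi|\le\delta$ on $[0,2s_0]\times\overline B_L$. We say that $l\in\cL$ \emph{touches} at $(s,y)\in\Sigma$ if
\[
\Phi_n(s,y)=l(y)\qquad\text{and}\qquad\Phi_n\ge l\ \text{ on }[s,2s_0]\times\overline B_L.
\]
The function $\Phi_n-l$ is negative at $(s_0,y_1)$ and positive outside $\Sigma$. So every $l\in\cL$ touches somewhere, namely at the last time at which $\min_{\overline B_L}(\Phi_n-l)\le0$. Let $\Sigma_n$ be the compact set of all touching points.

By Theorem \ref{TReg} and Corollary \ref{CEq}, $U_n$ has a jet almost everywhere. At a touching point with a jet, the gradient of $\Phi_n-l$ must vanish. Therefore
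\begin{equation}\label{EBig}
|\nabla U_n|=|\nabla l-2p(y-y_0)|\ge\delta\qquad\text{almost everywhere on }\Sigma_n.
\end{equation}

\emph{Step 3: the measure of $\Sigma_n$.} Let $\rho$ be small. Suppose that $l$ touches at $(s,y)$ and $l'$ at $(s',y')$, with $s\le s'\le s+\rho^2$ and $|y'-y|\le\rho$. Then $(l'-l)(y')=\Phi_n(s',y')-l(y')\ge0$. We claim that
\begin{equation}\label{ECont}
(l'-l)(y')+\tfrac12\rho\,|\nabla(l'-l)|\le C\rho^2,
\end{equation}
with $C$ independent of $n$, $\rho$, $l$ and $l'$.

Let $\phi$ be a smooth compactly supported function equal to $\Phi_n-U_n-l$ on $[0,2s_0]\times\overline B_L$, with $C^2$ norm bounded uniformly in $l$. By \eqref{Eeps}, the drift of $(U_n+\phi)(\cdot,\xi)$ is bounded by a constant as long as $\xi\in B_L$. Start $\xi$ at $(s,y)$, and let $\sigma$ be the minimum of $s+\rho^2$ and the exit time from $B_{3\rho}(y)$. Then $\E(U_n+\phi)(\sigma,\xi_\sigma)\le C\rho^2$. This variable is nonnegative unless $|\Delta\xi_\sigma|>1/4$. By \eqref{EOver}, the expectation of its positive part is thus also at most $C\rho^2$.

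Let $e$ be a unit vector in the direction of $\nabla(l'-l)$. By Lemma \ref{LOcc} ii) at scale $r_n\rho$, with probability at least $c$ we have $\sigma=s+\rho^2$ and $\xi_\sigma\in B_{\rho/2}(y'+\rho e)$. On that event $(U_n+\phi)(\sigma,\xi_\sigma)\ge(l'-l)(\xi_\sigma)$, which is at least the left-hand side of \eqref{ECont}. The claim follows.

Cover $\Sigma_n$ by the closed cells of a grid with time step $\rho^2$ and spatial diameter $\rho$. In each cell meeting $\Sigma_n$, choose a touching point $(s,y)$ with $s$ minimal, and a function $l$ touching there. By \eqref{ECont}, every $l'$ touching in that cell satisfies $|\nabla(l'-l)|\le C\rho$ and $|(l'-l)(y)|\le C\rho^2$. These $l'$ form a set of measure at most $C\rho^{d+2}$. Summing over the cells and letting $\rho\to0$ gives $|\cL|\le C|\Sigma_n|$. Together with \eqref{EBig}, this contradicts \eqref{EContr}.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{PAC}]
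Fix a small $\delta>0$, and a dyadic $\delta'$ with $\delta'^{-1/2}>2\delta^{-3/2}$. Let $r(\zeta)$ be the largest maximizer of $(\omega(\zeta,r)+r)/r^{3/2}$ over the numbers $r=2^{-j}\in[\delta',1]$. It is a Borel function of $\zeta$. It satisfies $r(\zeta)\le\delta$, and
\[
W(\zeta,r)\le3\big(\omega(\zeta,r)+r\big)\qquad\text{for }r=r(\zeta).
\]
Let $\tau$ be a stopping time, and work on the event that $\zeta=(\tau,X_\tau)\in\cK$. Put $r=r(\zeta)$, $W=W(\zeta,r)$ and $\sigma=\sigma(\tau,Lr)$, with $L$ from Lemma \ref{LGrad}. We claim that
\begin{equation}\label{EEn}
\E_\tau\big[\langle Y^c\rangle_\sigma-\langle Y^c\rangle_\tau\big]\le CW^2\le C'\,\E_\tau\int_\tau^\sigma\big(1+|\nabla u(t,X_t)|^2\big)\,dt,
\end{equation}
with constants independent of $\delta$.

For the first inequality, apply It\^o's formula to $F(Y-Y_\tau)$, where $F(y)=(W^2+y^2)^{1/2}$. Before $\sigma$ we have $|Y-Y_\tau|\le L^{3/2}W$, so $F''\ge c/W$. The jump terms are nonnegative and the drift contributes at most $L^2r^2$. Finally $\E_\tau F(Y_\sigma-Y_\tau)\le CW$ by \eqref{EGrowth} and \eqref{EOver}.

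For the second inequality, either $W\le6r$ or $\omega(\zeta,r)\ge W/6$. In the first case we use $\E_\tau[\sigma-\tau]\ge cr^2$. In the second we use Lemma \ref{LGrad}, and Lemma \ref{LOcc} iv) with $A=\{|\nabla u|\ge2^j\}$ on the event $\{2^j\le cW/r<2^{j+1}\}$.

Now let $\mathcal N$ be the zero set of a continuous adapted process, and suppose that it is $dt\otimes d\P$-null. The set $\mathcal N'=\mathcal N\cap\{(t,X_t)\in\cK\}$ is optional and closed under decreasing limits. Let $\tau_1$ be its d\'ebut, $\sigma_i=\sigma(\tau_i,L\,r(\tau_i,X_{\tau_i}))$, and $\tau_{i+1}$ the first time of $\mathcal N'$ not before $\sigma_i$. The intervals $[\tau_i,\sigma_i)$ are disjoint. Since the radii are at least $\delta'$ and $X$ is c\`adl\`ag, they are finite in number and they cover $\mathcal N'$. Let $\cK'$ be a compact neighbourhood of $\cK$ in $(0,T)\times\cO$. For small $\delta$, \eqref{EEn} gives
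\[
\E\int\1_{\mathcal N'}\,d\langle Y^c\rangle\le C'\,\E\int_0^T\1_{\{\operatorname{dist}(t,\mathcal N)\le L^2\delta^2\}}\1_{\cK'}(t,X_t)\big(1+|\nabla u(t,X_t)|^2\big)\,dt.
\]
By \eqref{EBr} and ellipticity, $\1_{\cK'}|\nabla u|^2$ is integrable along $X$. Since $\mathcal N$ is closed and null, the right-hand side tends to $0$ with $\delta$. As $\cK$ is arbitrary, the finite measure $d\langle Y^c\rangle\otimes d\P$ does not charge $\mathcal N$.

The predictable $\sigma$-field is generated by the continuous adapted processes. Exactly as for Baire measures, every finite measure on it is inner regular with respect to their zero sets. Hence $d\langle Y^c\rangle\otimes d\P$ charges no predictable null set, and $\langle Y^c\rangle$ is absolutely continuous. By \eqref{EBr}, the integral $\int\nabla u\cdot dX^c$ is well defined and $Y^c-\int\nabla u\cdot dX^c$ has zero bracket.
\end{proof}

\subsection{Proofs of Theorems \ref{TRep} and \ref{TIto}}

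\begin{proof}[Proof of Theorem \ref{TRep}]
Let $t'\le T$, let $g$ be bounded and Borel, and let $Y_t=\E_t[g(X_{t'})]$. By the Markov property, $Y_t=u(t,X_t)$ a.e.\ on $[0,t']$, where $u$ is the conditional expectation of $Y$ given $(t,X_t)$ under $dt\otimes d\P$. Apply Proposition \ref{PAC} with horizon $t'$. Then $Y^c=\int\nabla u\cdot dX^c$, and by continuity $\Delta Y_t=u(t,X_t)-u(t,X_{t-})$ on $(0,t')$. There is no jump at $t'$, because $X_{t'}=X_{t'-}$ a.s. So the purely discontinuous part of $Y$ is the integral of $u(t,X_{t-}+h)-u(t,X_{t-})$ against $\widetilde\mu$, and $Y$ has the required form.

Let $t_1<\dots<t_n$, and let $Y$ be the martingale associated with $g_n(X_{t_n})$. We have
\[
\prod_{i\le n}g_i(X_{t_i})=\prod_{i<n}g_i(X_{t_i})\Big(Y_{t_{n-1}}+\int_{t_{n-1}}^{t_n}dY\Big),
\]
and $Y_{t_{n-1}}$ is a bounded function of $X_{t_{n-1}}$. By induction all such products are represented. They are total in $L^2(\cF_T)$, and the represented variables form a closed subspace. So every square integrable martingale is represented. The extension to local martingales is \cite[Corollary III.4.27]{JS}.
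\end{proof}

\begin{proof}[Proof of Theorem \ref{TIto}]
Write $Y=u(\cdot,X)=Y_0+M+V$ with $V$ predictable, and represent $M$ by Theorem \ref{TRep}. Formula \eqref{EBr} gives $\phi_t=\nabla u(t,X_t)$ a.e. The predictable set $\{Y_{t-}\ne u(t,X_{t-})\}\cup\{\Delta V_t\ne0\}$ is $dt\otimes d\P$-null, so it contains no jump time of $X$. At these times we therefore have $\Delta M_t=u(t,X_t)-u(t,X_{t-})$, which identifies $\psi$. Theorem \ref{TDrift} identifies the absolutely continuous part of $V$.
\end{proof}

\section{The BSDE, the deterministic problem and basis risk}\label{S5}

\subsection{Equivalence of the two problems}

We work under Assumptions \ref{AEll} and \ref{AMark}, and we suppose that $\int h_d^2\,\nu(t,x,dh)$ is locally bounded on $[0,T]\times\cO$. Then $S=X^d$ is a special semimartingale with drift $\fa(id)$, and $\langle M^S\rangle$ has density $\widetilde\fa(id)>0$. By the product rule for jets,
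\begin{equation}\label{Eat}
\widetilde\fa(y)(t,x)=(a\nabla y)_d(t,x)+\int\big(y(t,x+h)-y(t,x)\big)h_d\,\nu(t,x,dh).
\end{equation}

\begin{definition}
Let $\cD$ be the set of Borel functions $y$ such that $y(t,X_t)$ is the sum of a square integrable martingale and of a process $\int_0^tk_s\,ds$ with $k\in L^2(dt\otimes d\P)$.
\end{definition}

This is the largest square integrable domain for a strong martingale problem in the sense of \cite{LR}, and its definition involves no derivative. By Theorem \ref{TIto}, the operator of that problem is \eqref{Ea} on the whole of $\cD$. For $y\in\cD$, the same theorem shows that the bracket of $M^S$ with the martingale part of $y(t,X_t)$ has density \eqref{Eat}.

A {\bf square integrable solution} of \eqref{BSDE} is a triplet $(Y,Z,O)$ such that $Y$ is c\`adl\`ag and adapted, $Z$ is predictable, $\E\int_0^T(Y_t^2+Z_t^2\,\widetilde\fa(id)(t,X_t))\,dt<\infty$, and $O$ is a square integrable martingale with $O_0=0$ and $\langle O,M^S\rangle=0$.

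\begin{theorem}\label{TBSDE}
Let $g$ and $f$ be Borel, with $g(X_T)\in L^2$, $f(\cdot,X,0,0)\in L^2(dt\otimes d\P)$ and
\[
|f(t,x,y,z)-f(t,x,y',z')|\le C\big(|y-y'|+\widetilde\fa(id)(t,x)^{1/2}|z-z'|\big).
\]
There are $y\in\cD$ and a Borel function $z$ which solve \eqref{DP}, the first two equations holding at almost every point of $(0,T)\times\cO$ with the operators \eqref{Ea} and \eqref{Eat}. Such a pair is unique up to Lebesgue null sets. The unique square integrable solution of \eqref{BSDE} is $Y_t=y(t,X_t)$, $Z_t=z(t,X_{t-})$ and
\begin{equation}\label{EO}
O_t=\int_0^t\big(\nabla y(s,X_s)-Z_se_d\big)\cdot dX^c_s+\int_0^t\!\!\int\big(y(s,X_{s-}+h)-y(s,X_{s-})-Z_sh_d\big)\,\widetilde\mu(ds,dh),
\end{equation}
where $e_d$ is the last vector of the canonical basis.
\end{theorem}

\begin{proof}
Let $F$ be Borel with $F(\cdot,X)\in L^2(dt\otimes d\P)$. We first show that the c\`adl\`ag process
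\begin{equation}\label{ELin}
\E_t\Big[g(X_T)+\int_t^TF(s,X_s)\,ds\Big]
\end{equation}
is indistinguishable from $y(t,X_t)$, for some $y\in\cD$ with $y(T,\cdot)=g$. For bounded $g$ and $F$, this follows on $(0,T)$ from the Markov property and Proposition \ref{PAC}, and at $t=0$ from the Markov property alone. In general, truncate $g$ and $F$. By Doob's inequality, a subsequence of the resulting processes $y_n(t,X_t)$ converges uniformly a.s., and we take $y=\limsup y_n$ where it is finite.

Consider the map sending $(Y,Z)$ to $(Y',Z')$, where $Y'_t=\E_t[g(X_T)+\int_t^Tf(s,X_s,Y_s,Z_s)\,ds]$ and $Z'$ is the Kunita--Watanabe integrand of the martingale part of $Y'$ with respect to $M^S$. By the usual estimate, see \cite{EH}, it is a contraction for the squared norm $\E\int_0^Te^{\gamma t}(Y_t^2+Z_t^2\,\widetilde\fa(id)(t,X_t))\,dt$ when $\gamma$ is large. So \eqref{BSDE} has a unique square integrable solution.

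The pairs which are a.e.\ Borel functions of $(t,X_t)$ form a closed subspace. The map preserves it, because $Y'$ is then of the form \eqref{ELin}, and $Z'=(\widetilde\fa(y')/\widetilde\fa(id))(t,X_t)$ for the associated function $y'$. Hence the fixed point lies in this subspace. Its first component is of the form \eqref{ELin}, so $Y=y(\cdot,X)$ with $y\in\cD$.

We compare \eqref{BSDE} with \eqref{Ito}. The first two equations of \eqref{DP} hold at $(t,X_t)$ a.e., hence Lebesgue almost everywhere by Corollary \ref{CEq}. Subtracting $\int Z\,dM^S$ from the martingale part of $Y$ gives \eqref{EO}.

Conversely, let $y\in\cD$ and $z$ solve \eqref{DP}. By \eqref{Ito}, the triplet in the statement solves \eqref{BSDE}. The second equation of \eqref{DP} says that $\int Z\,dM^S$ is the Kunita--Watanabe projection of the martingale part of $Y$. So the solution is square integrable, and uniqueness follows from that of the BSDE and Corollary \ref{CEq}.
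\end{proof}

\subsection{Application: the F\"ollmer--Schweizer decomposition}

\begin{corollary}\label{CFS}
Suppose that $\fa(id)^2/\widetilde\fa(id)$ is bounded. Let $g$ be any Borel function with $g(X_T)\in L^2$. There is $y\in\cD$, unique almost everywhere, such that
\begin{equation}\label{EFS}
\fa(y)-\frac{\fa(id)}{\widetilde\fa(id)}\,\widetilde\fa(y)=0\quad\text{almost everywhere},\qquad y(T,\cdot)=g.
\end{equation}
The F-S decomposition of the claim is $g(X_T)=y(0,X_0)+\int_0^Tz(t,X_{t-})\,dS_t+O_T$, where $O$ is given by \eqref{EO} and
\[
z(t,x)=\frac{(a\nabla y)_d(t,x)+\int\big(y(t,x+h)-y(t,x)\big)h_d\,\nu(t,x,dh)}{a_{dd}(t,x)+\int h_d^2\,\nu(t,x,dh)}.
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{TBSDE} with $f=-\fa(id)z$. The boundedness assumption gives the Lipschitz condition. It also gives $\int_0^T|Z_t\,\fa(id)(t,X_t)|\,dt\in L^2$, so $Z$ is admissible.
\end{proof}

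\begin{remark}
For a two-dimensional diffusion with a non-traded price $x$ and a traded price $s$, equation \eqref{EFS} is the pricing equation of \cite[Section 4.3]{LR}, and
\[
z=\partial_sy+\frac{a_{xs}}{a_{ss}}\,\partial_xy,\qquad\E[O_T^2]=\E\int_0^T\Big(a_{xx}-\frac{a_{xs}^2}{a_{ss}}\Big)(\partial_xy)^2\,(t,X_t)\,dt.
\]
In \cite{LR} this hedge is obtained for Lipschitz coefficients and a $C^1$ payoff, from a classical solution. Under Assumptions \ref{AEll} and \ref{AMark} and with a bounded market price of risk, it holds for Borel coefficients and Borel payoffs. The corollary also covers exponential L\'evy models with an invertible Gaussian covariance and a square integrable traded price, without any Fourier--Laplace representation of the payoff.
\end{remark}

\appendix
\section{Proof of Lemma \ref{LOcc}}\label{App}

Fix a compact neighbourhood $C'\subset\cO$ of $C$. On an extension of the probability space, follow $X$ from $\tau$ until it leaves $C'$ or reaches time $T$, and continue it by an independent Brownian motion. For small $r$ this does not affect the statements. We may thus assume that the bounds of Assumption \ref{AEll} hold at all times after $\tau$.

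\medskip
\emph{Items i) and ii).} By \eqref{Eeps}, $\xi-\xi^c$ is the sum of three terms: a martingale whose bracket has density at most $\varepsilon(r)$, a drift bounded by $\varepsilon(r)$, and jumps larger than $1$, which occur at rate at most $\varepsilon(r)$. So $\sup_{s\le L}|\xi_s-\xi^c_s|$ tends to zero in conditional probability as $r\to0$, uniformly in $\tau$. It is therefore enough to treat $\xi^c$, with $\ell/2$ and $\delta/2$ in place of $\ell$ and $\delta$.

Item i) is then Doob's inequality. For ii), a Girsanov transformation with the bounded kernel $a^{-1}\dot\gamma$ and the Cauchy--Schwarz inequality reduce the claim to $\gamma=0$. For a large constant $\beta$, It\^o's formula shows that $e^{\beta s}(\delta^2/4-|\xi^c_s|^2)^2$ is a submartingale until $\xi^c$ leaves $B_{\delta/2}$. The probability of staying in that ball up to time $L$ is thus at least $e^{-\beta L}$.

\medskip
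For the last two items, rescale so that $r=1$. It suffices to prove the bounds under $\P(\cdot\mid\Omega_0)$, where $\Omega_0\in\c F_\tau$ is any event contained in the relevant set, on which $(\tau,X_\tau)$ is as close as we wish to a deterministic point $\zeta_0=(t_0,x_0)$.

\medskip
\emph{Item iii).} Replace $A$ by its intersection with a deterministic cylinder slightly larger than $Q_1(\zeta_0)$, so that $|A|\le2c|Q_1|$. Consider $X_{\tau\vee\cdot}-x_0$ with its jumps larger than $1$ removed. Apply Proposition \ref{PKey} to this process, with $Y=u=0$, $N\ge1/\lambda$ and $K$ any compact subset of the translate of $A$. The constant $\kappa$ is bounded by \eqref{Eeps}. By inner regularity, the expected time spent in $A$ is at most
\[
C/N+C_dN^{2d}|A|+\varepsilon(r),
\]
where the last term accounts for the removed jumps. We choose $N$, then $c$ and $r_0$.

\medskip
\emph{Item iv).} We use the covering method of \cite{KS}, applied to occupation times as in \cite{Eva}. Write $Q=Q_1(\tau,X_\tau)$ and $m(A)=\E\int_\tau^{\sigma(\tau,1)}\1_A(t,X_t)\,dt$. Shrinking $A$, we may assume that $|A|\ge\delta'$ and that $A$ lies in $Q$ at distance at least $2\delta'$ from its boundary, where $\delta'$ depends only on $\delta$ and $d$.

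Consider the dyadic parabolic cubes $I=[t,t+\rho^2)\times J$, where $J$ has side $\rho=2^{-k}$. Suppose that $X_t$ is within $\rho/4$ of the centre of $J$. By ii), the process stays in $I$ until $t+\rho^2$ with conditional probability at least some $2c_1$. By iii), there is $\vartheta\in(0,1)$ such that a set filling at most a proportion $\vartheta$ of $I$ receives an expected time at most $c_1\rho^2$ before the exit from $I$. Call $I$ \emph{full} for a set $A_0$ if $|A_0\cap I|>(1-\vartheta)|I|$. In that case the expected time in $A_0$ before the exit from $I$ is at least $c_1\rho^2$.

Fix an integer $n$ such that $\gamma:=n/((n+2)(1-\vartheta))>1$, and a small dyadic $\rho_0$. Let $A_0\subset Q$ be at distance at least $\delta'$ from the boundary. There are two cases.

If some cube of side $\rho_0$ is full for $A_0$, we use ii) to steer the process to its centre. This gives $m(A_0)\ge c_2(\delta',\rho_0)>0$.

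Otherwise, consider the maximal full cubes $I$ of side less than $\rho_0$. They are disjoint and cover almost all of $A_0$. Their parents $\hat I=[\hat t,\hat t+4\rho^2)\times\hat J$ are not full, so $|\bigcup\hat I|\ge|A_0|/(1-\vartheta)$. Set
\[
I^*=\big(\hat t-4(n+1)\rho^2,\ \hat t-4\rho^2\big)\times\hat J,\qquad A_1=\bigcup I^*.
\]
Fix $x$, and let $(\alpha,\beta)$ be a component of the section of $A_1$ at $x$. For each $I^*$ contributing to it, the time interval of $\hat I$ lies in $(\alpha,\beta+2(\beta-\alpha)/n)$. Hence $|A_1|\ge\frac n{n+2}|\bigcup\hat I|\ge\gamma|A_0|$.

Let $p_I$ be the probability of entering $I^*$ before leaving $Q$. Clearly $m(I^*)\le4n\rho^2p_I$. From the entrance time, ii) steers the process to within $\rho/4$ of the centre of $J$ at time $t$, without leaving $Q$, with probability bounded below. So $m(A_0\cap I)\ge c\rho^2p_I$. Summing over $I$ gives $m(A_1)\le C_1m(A_0)$, with $C_1\ge1$ independent of $\delta'$ and $\rho_0$. Moreover $A_1$ lies within distance $C\rho_0$ of $A_0$.

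Choose $k$ with $\gamma^k\delta'>|Q|$. Then choose $\rho_0$ so small that $k$ iterations of this construction, starting from $A$, stay at distance at least $\delta'$ from the boundary of $Q$. The second case cannot occur $k$ times in a row. Therefore $m(A)\ge C_1^{-k}c_2$. \qed

\end{document}
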